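\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\Mass}{\mathcal{M}}
\newcommand{\Flux}{\mathcal{F}}
\newcommand{\Real}{\mathcal{R}}
\newcommand{\Nl}{\mathbf{N}}
\newcommand{\const}{\mathfrak{c}}
\newcommand{\ovom}{{\overline\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
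\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Universal dynamics for Fokker--Planck--Poisson with Dirichlet BC]{Universal dynamics \\ for the Fokker--Planck--Poisson equation \\ with general Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Fokker--Planck equation with Coulomb repulsion, which is the one-species drift-diffusion model of semiconductors and electrolytes, is a Wasserstein gradient flow of a strictly convex free energy. F.~Quattrocchi observed that structures of this kind accommodate general Dirichlet boundary conditions if one records the mass exchanged with the boundary. We show that, out of equilibrium and in dimension~$d\ge2$, such a structure is compatible with arbitrary dynamics.

Fix any smooth bounded domain and any time-independent boundary data that are not in thermal equilibrium, however small the bias. We prove that every vector field on a finite-dimensional ball is, up to a $C^1$-small error and a change of the time unit, the restriction of the equation to an exponentially attracting invariant manifold. Only the external potential in the interior of the domain is adjusted. In particular, the equation can have many stable steady states, stable periodic solutions, and strange attractors.

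The assumptions are sharp: if~$d=1$, or if the data are in equilibrium, all nonnegative solutions converge to a unique steady state.
\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behavior of the boundary-value problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t\rho=\dive\bigl(\nabla\rho+\rho\nabla(V+\Gr\rho)\bigr)&\text{in }\Omega,\\
\rho=e^{\Psi-V}&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Here~$\Omega\subseteq\R^d$ is open, bounded, connected, and smooth, $\Gr$ is the inverse of~$-\Delta$ with zero boundary values, and~$V\colon\ovom\to\R$ and~$\Psi\colon\partial\Omega\to\R$ are smooth and independent of time. In terms of the electrostatic potential~$\Phi=V+\Gr\rho$, this is the drift-diffusion system of W.~van Roosbroeck~\cite{vanRoosbroeck} for one species:
\[
\partial_t\rho=\dive(\nabla\rho+\rho\nabla\Phi),\qquad-\Delta\Phi=\rho-\Delta V .
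\]
Prescribing~$\Psi$ and the trace~$V_b=V|_{\partial\Omega}$ amounts to prescribing Dirichlet data for both~$\rho$ and~$\Phi$. What is left of~$V$ is the \emph{doping profile}~$\Delta V$. The data are \emph{in equilibrium} if~$\Psi$, the electrochemical potential of the reservoirs, is constant.

Since the work of R.~Jordan, D.~Kinderlehrer, and F.~Otto~\cite{JKO}, equations of this type have been viewed as gradient flows in spaces of measures. A.~Figalli and N.~Gigli~\cite{FigalliGigli} extended this viewpoint to Dirichlet data in equilibrium, by treating~$\partial\Omega$ as a reservoir. For the linear Fokker--Planck equation, F.~Quattrocchi~\cite{Quattrocchi} reached general~$\Psi$. He considers signed measures~$\mu$ on~$\ovom$, with~$\mu|_\Omega=\rho\dif x$, and adds to the free energy a term that is linear in the mass at the boundary. With the Coulomb energy included, his functional reads
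\begin{equation}\label{eq:H}
\Ent(\mu)=\int_\Omega\Bigl(\rho\log\rho+(V-1)\rho+1+\frac12\rho\,\Gr\rho\Bigr)\dif x+\int\Psi\dif\mu|_{\partial\Omega},
\end{equation}
and~\eqref{eq:main} describes its steepest descent; see Section~\ref{sec:formal}.

One of the main reasons to look for a gradient structure is the information it gives about solutions. For constant~$\Psi$, the functional~$\Ent$ reduces to a strictly convex Lyapunov functional of~$\rho$, and all solutions converge. For general~$\Psi$, it is unbounded from below, and it can decrease forever while a current crosses~$\Omega$. It is natural to ask whether~$\Ent$ can be corrected to a Lyapunov functional of~$\rho$ and, more basically, whether the system still relaxes to a steady state. This paper answers these questions for~\eqref{eq:main}.

\subsubsection*{Related literature}

Transport approaches to Dirichlet problems were also developed by J.~Morales~\cite{Morales}, A.~Profeta and K.-T.~Sturm~\cite{ProfetaSturm}, D.~Kim, D.~Koo, and G.~Seo~\cite{KimKooSeo}, and M.~Erbar and G.~Meglioli~\cite{ErbarMeglioli}; see~\cite{Gwozdz,HPS26} for recent related work. A Wasserstein formulation of the Poisson--Nernst--Planck system without reservoirs is in~\cite{KMX}.

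T.~Bodineau, J.~Lebowitz, C.~Mouhot, and C.~Villani~\cite{BLMV} constructed Lyapunov functionals for scalar drift-diffusion equations with a \emph{local} nonlinearity and general Dirichlet data. Those equations relax also out of equilibrium.

For drift-diffusion systems with electrostatic coupling, convergence under equilibrium boundary conditions is well understood~\cite{Gajewski,GajewskiGroeger,ConstantinIgnatova}. For general data, there are global bounds and attractors~\cite{FangIto,CIL}, uniqueness of the steady state when the bias is small in a way that depends on the doping~\cite{MRS}, and one-dimensional uniqueness theorems~\cite{Alabau}. With \emph{two} species, multiple steady states were found in thyristor structures~\cite{Mock,Rubinstein,Steinrueck}. Engineers know, of course, that semiconductor devices can oscillate. However, we are not aware of a proof that the drift-diffusion equations with constant mobilities and stationary data have periodic or chaotic solutions, nor of a proof of nonuniqueness of steady states for one species.

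The idea of measuring the complexity of a parabolic equation by the vector fields that it realizes on invariant manifolds is due to P.~Pol\'a\v cik~\cite{Polacik}; see also~\cite{DancerPolacik,Vakulenko}. Those works concern reaction-diffusion equations, without the gradient structure considered here.

\subsection*{Our contribution}

We prove two results:
\begin{enumerate}
\item If~$d\ge2$ and~$\Psi$ is not constant, the doping can be chosen so that~\eqref{eq:main} reproduces any given finite-dimensional dynamics.
\item In all the other cases, the solutions converge for every doping.
\end{enumerate}

\subsubsection*{Universality}
Let~$\B_r$ be the open ball of radius~$r$ centered at~$0\in\R^n$, and set~$\B=\B_1$. We use~$L^p(\Omega)$, with~$p=d+1$, as the phase space.

\begin{theorem}\label{thm:main}
Let~$d\ge2$, let~$\Psi,V_b\in C^\infty(\partial\Omega)$, and assume that~$\Psi$ is not constant. Let~$n\ge1$, let~$F\in C^1(\overline\B;\R^n)$ satisfy~$F(y)\cdot y<0$ on~$\partial\B$, and let~$\delta>0$. Then there exist~$V\in C^\infty(\ovom)$ with~$V|_{\partial\Omega}=V_b$, a number~$\eps>0$, a vector field~$\widetilde F\in C^1(\overline\B;\R^n)$, and a $C^1$ embedding~$\Theta\colon\overline\B\to L^p(\Omega)$ such that:
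\begin{enumerate}
\item\label{st:approx} \emph{Approximation:} We have~$\norm{\widetilde F-F}_{C^1}<\delta$, and~$\widetilde F(y)\cdot y<0$ on~$\partial\B$.
\item\label{st:inv} \emph{Invariance:} Each~$\Theta(y)$ is smooth and strictly positive on~$\ovom$. If~$\dot y=\widetilde F(y)$, then~$t\mapsto\Theta\bigl(y(\eps t)\bigr)$ solves~\eqref{eq:main}.
\item\label{st:attr} \emph{Attraction:} There are an open set~$\mathcal U\supseteq\Theta(\B)$ in~$L^p(\Omega)$ and constants~$C,\lambda>0$ with the following property. For every~$\rho_0\in\mathcal U$, the solution~$\rho$ starting at~$\rho_0$ is global, and there is a solution~$\rho^*$ as in~\eqref{st:inv} with
\[
\norm{\rho_t-\rho^*_t}_{L^p}\le Ce^{-\lambda t}\dist_{L^p}\bigl(\rho_0,\Theta(\B)\bigr),\qquad t\ge0 .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:chaos}
Let~$\Omega,\Psi,V_b$ be as in Theorem~\ref{thm:main}. Each of the following occurs for a suitable smooth~$V$ with trace~$V_b$:
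\begin{enumerate}[(a)]
\item there are at least~$k$ asymptotically stable steady states, where~$k$ is any given number;
\item there is an orbitally asymptotically stable, nonconstant, periodic solution;
\item there is an attractor on which the flow is orbit equivalent to any given hyperbolic attractor of a smooth vector field in~$\R^n$, for instance to the geodesic flow of a closed hyperbolic surface.
\end{enumerate}
In case~(b), no functional of~$\rho$ is strictly decreasing along all nonstationary positive solutions.
\end{corollary}

\begin{remark}
The oscillation of~$\Psi$ may be arbitrarily small. Hence, the dependence on the doping in the uniqueness theorems for small bias cannot be removed when~$d\ge2$.
\end{remark}

\begin{remark}
The potential that we construct has very large derivatives, and the doping~$\Delta V$ changes sign. We make no claim about nonnegative doping profiles. Moreover, Statement~\eqref{st:attr} is local: we do not describe the solutions that start far from~$\Theta(\B)$.
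\end{remark}

The proof builds an electronic circuit inside~$\Omega$. The state~$y$ is the charge stored in~$n$ potential wells, and the field of this charge modulates the conductance of thin wires. There are three difficulties.
\begin{itemize}
\item With a small bias, a single modulated wire has a small effect, and it cannot overcome the diffusion that restores equilibrium. We obtain arbitrary responses from long cascades of voltage dividers that evaluate Bernstein polynomials. This is inspired by the simulation of a coin from another coin of unknown bias~\cite{KeaneOBrien,MosselPeres}.
\item When~$d=2$, wires cannot cross, and~$\Psi$ may have only one maximum and one minimum. The circuit must be planar, with only two contacts.
\item The reduction to an ordinary differential equation is a singular limit in which~$V$ is unbounded. Reductions of this kind are known for reaction-diffusion equations with coefficients of high contrast~\cite{Fusco,CarvalhoPereira}. We rely on weighted~$L^p$ estimates whose constants do not depend on the contrast.
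\end{itemize}

\subsubsection*{Relaxation}
Our second theorem covers the remaining cases. Its second statement is essentially classical~\cite{Gajewski,GajewskiGroeger}, and is included for completeness.

\begin{theorem}\label{thm:relax}
Let~$V\in C^\infty(\ovom)$, and let~$\rho$ be the solution to~\eqref{eq:main} with any nonnegative initial datum~$\rho_0\in L^p(\Omega)$.
\begin{enumerate}
\item If~$d=1$, there is a unique nonnegative steady state~$\rho_\infty$. It is strictly positive and, with~$\lambda=\min\rho_\infty$,
\begin{equation}\label{eq:osc}
\osc\partial_x\Gr(\rho_t-\rho_\infty)\le e^{-\lambda t}\osc\partial_x\Gr(\rho_0-\rho_\infty).
\end{equation}
Moreover,~$\rho_t\to\rho_\infty$ exponentially fast in every~$C^k(\ovom)$.
\item If~$\Psi$ is constant, there is a unique nonnegative steady state, and~$\rho_t$ converges to it in every~$C^k(\ovom)$.
\end{enumerate}
\end{theorem}

Together, the two theorems give a dichotomy. \emph{For given~$\Omega$ and boundary data, all nonnegative solutions converge for every doping if and only if~$d=1$ or~$\Psi$ is constant.} The proof of~\eqref{eq:osc} uses the signed measures of~\cite{Quattrocchi}: in dimension one, their distribution functions obey a comparison principle.

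\subsection*{Plan of the work}
Section~\ref{sec:formal} explains the gradient structure and formally derives the reduced equation. Section~\ref{sec:prelim} collects conventions and two standard tools. In Section~\ref{sec:reduced}, we define the reduced vector fields and prove that they are dense. Theorem~\ref{thm:main} and Corollary~\ref{cor:chaos} are proven in Section~\ref{sec:proof}, and Theorem~\ref{thm:relax} in Section~\ref{sec:relax}. Appendix~\ref{sec:app} contains the proof of a lemma on invariant graphs.

\section{Formal derivation}\label{sec:formal}

\subsection{The gradient structure}
Consider a smooth curve of positive densities that satisfies the boundary condition in~\eqref{eq:main} and a continuity equation~$\partial_t\rho+\dive\boldsymbol j=0$. Following~\cite{Quattrocchi}, we lift it to measures on~$\ovom$ by depositing the outgoing flux on the boundary:
\begin{equation}\label{eq:lift}
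\mu_t|_\Omega=\rho_t\dif x,\qquad\partial_t\mu_t|_{\partial\Omega}=(\boldsymbol j\cdot\boldsymbol n)\dif S .
\end{equation}
The electrochemical potential~$w=\log\rho+V+\Gr\rho$ equals~$\Psi$ on~$\partial\Omega$. Thus the boundary terms cancel when we integrate by parts, and
\begin{equation}\label{eq:edi}
\ddt\Ent(\mu_t)=\int_\Omega\boldsymbol j\cdot\nabla w\dif x\ge-\frac12\int_\Omega\frac{|\boldsymbol j|^2}{\rho}\dif x-\frac12\int_\Omega\rho|\nabla w|^2\dif x .
\end{equation}
Equality holds exactly when~$\boldsymbol j=-\rho\nabla w$, which gives~\eqref{eq:main}. This is the sense in which we call~\eqref{eq:main} a gradient flow. It does not contradict Corollary~\ref{cor:chaos}: if~$\rho$ is periodic, then~$\mu_t$ moves along a helix, and is translated by a fixed measure on~$\partial\Omega$ after each period.

\subsection{The reduced equation}
The following heuristics are not used in the proofs. With~$\sigma=e^{-V}$, $\phi=\Gr\rho$, and~$u=e^w$, the problem becomes
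\[
\partial_t\rho=\dive\bigl(\sigma e^{-\phi}\nabla u\bigr),\qquad u|_{\partial\Omega}=e^\Psi .
\]
We read~$u$ as a voltage and~$\sigma e^{-\phi}$ as a conductivity. Suppose that~$\sigma$ is of order one on~$n$ balls, the \emph{wells}, and equals~$\eps a$ elsewhere. After a time of order one,~$u$ is nearly constant in each well, and nearly stationary outside. The charge outside is of order~$\eps$, so~$\phi$ is determined by the charges in the wells. These change at a rate of order~$\eps$, given by the currents that enter the wells. We thus obtain a closed system~$\dot y=\eps F^a(y)$.

If~$a$ is concentrated on a graph, and the resistance of an edge is concentrated near a point~$s$, then the conductance of that edge is proportional to~$e^{-\phi(s)}$. This is the principle of the field-effect transistor. It remains to design a graph for which~$F^a$ is close to~$F$.

\section{Preliminaries}\label{sec:prelim}

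\subsection{Setting}
We write~$g=e^\Psi$, and we fix~$p=d+1$ and~$p_0=d+\frac12$. By elliptic regularity,
\begin{equation}\label{eq:green}
\norm{\nabla\Gr h}_{L^\infty}\le\const_0\norm h_{L^{p_0}} .
\end{equation}
Integrals without a specified domain are over~$\Omega$, with respect to the Lebesgue measure.

\subsection{Convention on constants}
In Sections~\ref{sec:reduced} and~\ref{sec:proof}, the objects are chosen in this order: the wells, two numbers~$\beta$ and~$\varrho$, a conductivity~$a$, a time~$T$, and finally~$\eps$. The positive constants~$\const_0$ depend only on~$\Omega$,~$\Psi$, and the wells. The constants~$\const$ may also depend on~$V_b,\beta,\varrho,a$, and the constants~$\const_T$ on~$T$ as well. All may vary between occurrences, and none depends on~$\eps$. In Section~\ref{sec:proof}, the symbols~$O(\cdot)$ and~$o(1)$ refer to the limit~$\eps\to0$ with all the previous choices fixed. They are uniform in the remaining variables.

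\subsection{The semiflow}

\begin{proposition}\label{prop:semiflow}
Let~$V\in C^\infty(\ovom)$.
\begin{enumerate}
\item Problem~\eqref{eq:main} defines a local semiflow on~$L^p(\Omega)$, smooth with respect to the initial datum. Solutions are smooth on~$\ovom$ for~$t>0$, and exist as long as they are bounded in~$L^p$.
\item If~$\rho_0\ge0$, the solution is global and strictly positive for~$t>0$. The set~$\{\rho_t:t\ge1\}$ is bounded in every~$C^k(\ovom)$.
\item A solution that is defined and bounded in~$L^p$ on~$(-\infty,0]$ is strictly positive.
\end{enumerate}
\end{proposition}

\begin{proof}
After subtracting an extension of the boundary values, we obtain a semilinear problem for the Dirichlet heat semigroup. By~\eqref{eq:green}, the nonlinearity is the divergence of a continuous quadratic map from~$L^p$ to~$L^p$, and~$e^{t\Delta}\dive$ has norm~$O(t^{-1/2})$ on~$L^p$. Thus~(1) follows from the standard theory~\cite[Chapter~3]{Henry} and parabolic regularity.

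On an interval where~$\rho$ is bounded in~$L^p$, the drift~$\boldsymbol b=\nabla(V+\Gr\rho)$ is bounded by some~$K$. Let~$\psi(x)=e^{(K+1)L}-e^{(K+1)x_1}$ with~$L>\sup_\Omega x_1$. Then~$\Delta\psi-\boldsymbol b\cdot\nabla\psi\le-c\psi$ for some~$c>0$. The negative part~$\rho_-$ vanishes near~$\partial\Omega$, so Kato's inequality gives~$\ddt\int\rho_-\psi\le-c\int\rho_-\psi$. Hence~$\rho\ge0$ in both~(2) and~(3), and~$\rho>0$ by the strong maximum principle. Finally,
\[
\partial_t\rho=\Delta\rho+\boldsymbol b\cdot\nabla\rho+\rho(\Delta V-\rho),
\]
so~$\rho_t\le M+1/t$, where~$M$ bounds~$\Delta V$ and the boundary values. Parabolic estimates give the remaining claims in~(2).
\end{proof}

\subsection{Invariant graphs}
We need the following form of the invariant manifold theorem for maps~\cite{HirschPughShub,NippStoffer}. Since the constants matter, we recall its proof in Appendix~\ref{sec:app}.

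\begin{lemma}\label{lem:graph}
Let~$Y_r$ be the closed ball of radius~$r$ about~$0$ in a Banach space~$Y$. Let~$\mathcal P(y,z)=\bigl(y+A(y,z),B(y,z)\bigr)$ map~$\R^n\times Y_r$ into itself. Assume that~$A,B$ are of class~$C^2$ with bounded second derivatives, and that
\[
\norm{D_yA},\ \norm{D_zA},\ \norm{D_yB}\le\ell\le\tfrac1{100},\qquad\norm{D_zB}\le\tfrac12 .
\]
Then there is a~$C^1$ map~$h\colon\R^n\to Y_r$, with~$\sup\norm h\le2\sup\norm{B(\cdot,0)}$ and~$\norm{Dh}\le4\ell$, such that:
\begin{enumerate}
\item $\mathcal P$ maps the graph of~$h$ bijectively onto itself;
\item the graph contains every point that has an infinite backward orbit;
\item for every~$(y,z)$ there is~$y^*$ such that, for all~$k\ge0$,
\[
\norm{\mathcal P^k(y,z)-\mathcal P^k\bigl(y^*,h(y^*)\bigr)}\le2(3/5)^k\norm{z-h(y)} .
\]
\end{enumerate}
\end{lemma}

\section{Properties of the reduced vector fields}\label{sec:reduced}

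In this section and the next one,~$d\ge2$ and~$\Psi$ is not constant. We fix~$x_\pm\in\partial\Omega$ with~$g_-:=g(x_-)<g(x_+)=:g_+$.

\subsection{The wells}\label{sec:wells}
Fix open balls~$D_1,\dots,D_n\Subset\Omega$ with disjoint closures, and let~$D$ be their union. The set~$\Omega^*=\Omega\setminus\overline D$ is connected. Fix also~$\chi_i\in C_c^\infty(\Omega)$ equal to~$1$ near~$\overline{D_i}$, and to~$0$ near~$\overline{D_j}$ for~$j\ne i$.

On~$\Omega^*$, the function~$\Gr\one_{D_i}$ is a positive multiple of the Green function with pole at the center of~$D_i$. By analytic continuation, no nontrivial linear combination of these functions is constant on~$\Omega^*$. Hence there are~$s_0,\dots,s_n\in\Omega^*$ for which the matrix
\begin{equation}\label{eq:gates}
\bigl(\Gr\one_{D_i}(s_k)-\Gr\one_{D_i}(s_0)\bigr)_{i,k=1}^n
\end{equation}
is invertible.

Let~$\xi^0\in\R^n$ have all entries equal to~$(g_-+g_+)/2$. For small~$\beta>0$ and~$\xi$ near~$\xi^0$, the implicit function theorem gives a solution~$\phi\in C^{1,1/2}(\ovom)$ to
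\begin{equation}\label{eq:PB}
\phi=\beta\,\Gr\Bigl[e^{-\phi}\sum_i\xi_i\one_{D_i}\Bigr].
\end{equation}
It depends smoothly on~$(\beta,\xi)$, and satisfies~$0\le\phi\le1$ and~$\partial_{\xi_i}\phi=\beta\Gr\one_{D_i}+O(\beta^2)$. We think of~$\xi_i$ as the voltage of the~$i^{\mathrm{th}}$ well. Define
\begin{equation}\label{eq:mq}
m_i(\xi)=\beta\xi_i\int_{D_i}e^{-\phi},\qquad q_k(\xi)=\frac{e^{-\phi(s_k)}}{e^{-\phi(s_k)}+e^{-\phi(s_0)}},\qquad1\le i,k\le n .
\end{equation}
By~\eqref{eq:gates}, both~$m$ and~$q$ have invertible differentials at~$\xi^0$ when~$\beta$ is small. We fix such a~$\beta$, also smaller than the threshold~$\beta_0$ of Lemma~\ref{lem:decay}, which depends only on~$\Omega$,~$\Psi$, and the wells.

Set~$m^0=m(\xi^0)$. We fix~$\varrho>0$ so small that the equation
\[
m(\xi)=m^0+\varrho y
\]
defines a smooth map~$y\mapsto\xi(y)\in(g_-,g_+)^n$ on a neighborhood of~$\overline{\B_5}$, and that~$y\mapsto q(\xi(y))$ is a diffeomorphism from this neighborhood onto its image. We write~$\phi_y$ and~$q(y)$ for the objects corresponding to~$\xi(y)$.

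\subsection{Definition and density of the reduced fields}
A \emph{conductivity} is a measurable function on~$\Omega$ that is bounded from above and below by positive constants.

\begin{definition}
For a conductivity~$a$, and for~$y\in\overline{\B_5}$ and~$\zeta\in\R^n$, set
\[
Q^a(y,\zeta)=\min\Bigl\{\int ae^{-\phi_y}|\nabla u|^2\ :\ u\in W^{1,2}(\Omega),\ u|_{\partial\Omega}=g,\ u|_{D_i}=\zeta_i\Bigr\}.
\]
This is a polynomial of degree two in~$\zeta$. The \emph{reduced vector field} of~$a$ is
\begin{equation}\label{eq:Fa}
F^a(y)=-\frac1{2\varrho}\nabla_\zeta Q^a\bigl(y,\xi(y)\bigr).
\end{equation}
\end{definition}

If~$U_y$ is the minimizer for~$\zeta=\xi(y)$, then
\begin{equation}\label{eq:Fa2}
F^a_i(y)=-\frac1\varrho\int ae^{-\phi_y}\nabla U_y\cdot\nabla\chi_i ,
\end{equation}
so~$\varrho F^a_i$ is the current that enters~$D_i$. Let~$\Real$ be the closure in~$C^1(\overline{\B_5};\R^n)$ of the set of the fields~$F^a$ with~$a\in C^\infty(\ovom)$ strictly positive. Since~$F^{ta}=tF^a$, the set~$\Real$ is invariant under multiplication by positive numbers. The main result of this section is the following.

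\begin{proposition}\label{prop:dense}
We have~$\Real=C^1(\overline{\B_5};\R^n)$.
\end{proposition}

Three lemmas precede the proof. The first one reduces~$C^1$ convergence of the fields to pointwise convergence of the energies. The second one shows that planar networks can be built in~$\Omega$. The third one designs the networks.

\subsection{Convergence of the energies}

\begin{lemma}\label{lem:compact}
Let~$a_k$ be conductivities such that~$Q^{a_k}$ converges pointwise to a finite function~$Q$. Then~$F^{a_k}$ converges in~$C^1$ to the field given by~\eqref{eq:Fa} with~$Q$ in place of~$Q^a$. Moreover,~$F^a\in\Real$ for every conductivity~$a$.
\end{lemma}

\begin{proof}
Fix~$\zeta$, let~$u$ be the minimizer, and set~$\omega=ae^{-\phi_y}$. For each multi-index~$\nu$, we have~$|\partial_y^\nu\omega|\le C_\nu\omega$, with~$C_\nu$ independent of~$a$. Differentiate the equation~$\int\omega\nabla u\cdot\nabla\psi=0$, valid for~$\psi\in W^{1,2}_0(\Omega^*)$, and test it with~$\partial_y^\nu u$. By induction on~$|\nu|$, we get~$\int\omega|\nabla\partial_y^\nu u|^2\le C_\nu Q^a(y,\zeta)$. Therefore,
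\[
|\partial_y^\nu Q^a(y,\zeta)|\le C_\nu Q^a(0,\zeta),
\]
again with constants independent of~$a$. By the Arzel\`a--Ascoli theorem,~$Q^{a_k}(\cdot,\zeta)$ converges in~$C^1$ for every~$\zeta$. The coefficients of a quadratic polynomial are linear combinations of finitely many of its values, so the first claim follows.

Given~$a$, take smooth~$a_k$ that converge to~$a$ almost everywhere, with the same bounds. The minimizers satisfy~$\norm{\nabla(u_k-u)}_{L^2}\le\const\norm{(a_k-a)\nabla u}_{L^2}\to0$. Hence~$Q^{a_k}\to Q^a$, and~$F^a\in\Real$.
\end{proof}

\subsection{Planar networks}

\begin{definition}
A \emph{network}~$\mathsf K$ is a finite connected graph with distinct marked vertices~$\bot,\top,\mathsf w_1,\dots,\mathsf w_n$, where each~$\mathsf w_i$ has degree one. Each edge~$\mathsf e$ has a conductance of the form
\[
\kappa_{\mathsf e}(y)=\gamma_{\mathsf e}\,e^{-\phi_y(s_{\mathsf e})},\qquad\gamma_{\mathsf e}>0,\quad s_{\mathsf e}\in\Omega^* .
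\]
The network is \emph{planar} if it can be drawn without crossings in a closed disc, with~$\bot$ and~$\top$ on the boundary circle. We set
\[
Q^{\mathsf K}(y,\zeta)=\min\Bigl\{\sum_{\mathsf e=\{v,v'\}}\kappa_{\mathsf e}(y)(u_v-u_{v'})^2\ :\ u_\bot=g_-,\ u_\top=g_+,\ u_{\mathsf w_i}=\zeta_i\Bigr\},
\]
and define~$F^{\mathsf K}$ as in~\eqref{eq:Fa}.
\end{definition}

\begin{lemma}\label{lem:wires}
If~$\mathsf K$ is a planar network, then~$F^{\mathsf K}\in\Real$.
\end{lemma}

The approximation of networks by thin conductors is a familiar device; see, e.g.,~\cite{KuchmentZeng,CamarSeppecher}.

\begin{proof}
\emph{Step 1 (layout).} Join~$x_-$ to~$x_+$ by a smooth simple arc in~$\Omega$, normal to~$\partial\Omega$ at its ends, and embed a thin two-dimensional rhombus along it, with tips at~$x_\pm$. Draw the graph in the rhombus with polygonal edges, so that~$\bot=x_-$ and~$\top=x_+$. Attach to each leaf~$\mathsf w_i$ a small closed ball that meets the graph only at~$\mathsf w_i$, and orthogonally.

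In a connected open subset of~$\R^d$ with~$d\ge2$, any finite family of disjoint closed balls can be mapped onto any other family with as many members by a compactly supported diffeomorphism. The same holds for finite families of points; see~\cite[Chapter~8]{Hirsch}. We apply this first in~$\Omega$, to send the small balls onto the~$\overline{D_i}$. We then apply it in~$\Omega^*$, to send one interior point of each edge~$\mathsf e$ to a point~$s'_{\mathsf e}$. We choose the points~$s'_{\mathsf e}$ distinct, and as close to~$s_{\mathsf e}$ as we wish. Finally, we replace the edges by sufficiently fine inscribed polygonal lines through the points~$s_{\mathsf e}'$.

The result is an embedded polygonal graph. It lies in~$\Omega^*$, except for its marked vertices, at which it meets~$\partial\Omega$ and~$\partial D$ transversally.

\emph{Step 2 (thin wires).} Subdivide this graph into segments~$I$, regard all their endpoints as vertices, and assign a number~$\alpha_I>0$ to each segment. Let~$Q^\alpha(y,\zeta)$ be the minimum of
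\begin{equation}\label{eq:graphenergy}
\sum_I\alpha_I\int_Ie^{-\phi_y}|u'|^2
\end{equation}
among continuous functions on the graph with the values~$g_-,g_+,\zeta_i$ at the marked vertices. Equivalently,~$I$ is a resistor of resistance~$\alpha_I^{-1}\int_Ie^{\phi_y}$.

For small~$r>0$, let~$Z_I$ be the solid cylinder of radius~$r$ whose axis is~$I$ shortened by~$Lr$ at both ends. By transversality, we can fix~$L\ge1$ so that all the cylinders lie in~$\Omega$. Let~$\varpi_r$ be the area of their cross-section, and let~$O_x$ be the intersection of~$\Omega$ with the ball of radius~$2Lr$ about the vertex~$x$. Define
\[
a_r=r+\sum_I\frac{\alpha_I}{\varpi_r}\one_{Z_I}+r^{1-d}\sum_x\one_{O_x}.
\]
We claim that~$Q^{a_r}\to Q^\alpha$ pointwise as~$r\to0$.

For the upper bound, take a competitor in~\eqref{eq:graphenergy} that is smooth on each segment and constant near each vertex. Such competitors approach the minimum. Extend it to a Lipschitz function~$u$ on~$\ovom$ that is constant near each vertex, is constant on the cross-sections of a thin cylinder about each segment, and equals~$\zeta_i$ on~$D_i$. Let~$\tilde g$ be a smooth extension of~$g$, and set
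\[
u_s=\psi_s\tilde g+(1-\psi_s)u,\qquad\psi_s=\bigl(1-\dist(\cdot,\partial\Omega)/s\bigr)_+ .
\]
For small~$s$, this is admissible for~$Q^{a_r}$. The part of the graph where~$\psi_s\neq0$ has length~$O(s)$, and near it~$|\tilde g-u|=O(s)$. Thus~$\nabla u_s$ is bounded there, uniformly in~$s$. The first and third terms of~$a_r$ have integral~$O(r)$. Hence~$\limsup_{r\to0}Q^{a_r}$ is at most the energy~\eqref{eq:graphenergy} of~$u$, plus~$O(s)$.

For the lower bound, let~$u_r$ be the minimizer, and let~$c_x$ be its mean on~$O_x$. By the maximum principle, these means are bounded. By the upper bound,~$\int_{O_x}|\nabla u_r|^2=O(r^{d-1})$. We use the Poincar\'e and trace inequalities on~$O_x$, rescaled to unit size. They show that the mean of~$u_r$ on each end face of a cylinder at~$x$ is~$c_x+O(r^{1/2})$. At a marked vertex, they also show that~$c_x$ is within~$O(r^{1/2})$ of the prescribed value. If~$I$ has endpoints~$x,x'$, the Cauchy--Schwarz inequality in~$Z_I$ gives
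\[
\frac{\alpha_I}{\varpi_r}\int_{Z_I}e^{-\phi_y}|\nabla u_r|^2\ge\frac{\alpha_I(c_x-c_{x'})^2}{\int_Ie^{\phi_y}}-O(r^{1/2}).
\]
Summing over~$I$ proves the claim. By Lemma~\ref{lem:compact}, the field associated with~$Q^\alpha$ belongs to~$\Real$.

\emph{Step 3 (conclusion).} On each edge~$\mathsf e$, choose a short segment~$I$ containing~$s'_{\mathsf e}$ and set~$\alpha_I=\gamma_{\mathsf e}|I|$. Take~$\alpha$ very large on the other segments. In this way, the total resistance of~$\mathsf e$ can be made arbitrarily close to~$1/\kappa_{\mathsf e}$ in~$C^1(\overline{\B_5})$. The currents in a finite network depend smoothly on the resistances, and~$\Real$ is closed.
\end{proof}

\subsection{Ladders}

\begin{definition}
A \emph{ladder} is a graph with ordered vertices~$\bot,\top,v_1,\dots,v_L$, obtained by joining each~$v_j$ to two distinct earlier vertices~$v_j',v_j''$, its \emph{parents}. Each~$v_j$ has a \emph{weight}~$\lambda_j$, which is either a constant in~$(0,1)$ or one of the functions~$q_k(y)$,~$1-q_k(y)$. The \emph{values} of the vertices are the functions of~$y$ defined by
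\begin{equation}\label{eq:values}
c(\bot)=0,\qquad c(\top)=1,\qquad c(v_j)=\lambda_jc(v_j')+(1-\lambda_j)c(v_j'') .
\end{equation}
The \emph{output} is~$c(v_L)$. The ladder is \emph{planar} if it can be drawn without crossings in a closed disc, with~$\bot,\top,v_L$ on the boundary circle.
\end{definition}

\begin{lemma}\label{lem:ladder}
Let~$H\colon[0,1]^n\to(0,1)$ be of class~$C^1$. Then~$H\circ q$ is a limit in~$C^1(\overline{\B_5})$ of outputs of planar ladders.
\end{lemma}

\begin{proof}
\emph{Step 1 (two operations).} A single vertex joined to~$\bot$ and~$\top$ gives the output~$1/2$. Suppose that~$c$ is the output of a planar ladder with last vertex~$v$, and let~$\pi=\lambda_1\cdots\lambda_k$ be any product of weights. We claim that
\begin{equation}\label{eq:ops}
c+\pi(1-c)\qquad\text{and}\qquad c-\pi c
\end{equation}
are outputs of planar ladders too.

Set~$b_0=\top$, and append vertices~$b_1,\dots,b_k$, where~$b_j$ has parents~$b_{j-1},v$ and weight~$\lambda_j$. Then~$c(b_j)-c=\lambda_j\bigl(c(b_{j-1})-c\bigr)$, so the new output is~$c+\pi(1-c)$. The new edges form a fan with apex~$v$. It can be drawn in a second disc, with~$\top,b_1,\dots,b_k,v$ in this order on the boundary. Glue the arc between~$v$ and~$\top$ of this disc to the arc between~$v$ and~$\top$ of the first disc that does not contain~$\bot$. The union is a disc with~$\bot,\top,b_k$ on its boundary. For the second operation, start from~$b_0=\bot$.

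\emph{Step 2 (Bernstein polynomials).} For~$\nu\in\{0,\dots,N\}^n$, set
\[
\pi_\nu=\prod_{k=1}^n\binom N{\nu_k}q_k^{\nu_k}(1-q_k)^{N-\nu_k},\qquad P=\sum_\nu H(\nu/N)\,\pi_\nu .
\]
We have~$\sum_\nu\pi_\nu=1$. As~$N\to\infty$, the polynomial~$P$ converges to~$H$ in~$C^1([0,1]^n)$, because its partial derivatives are Bernstein averages of difference quotients of~$H$. Hence it suffices to approximate~$P$ for a fixed~$N$.

For small~$\tau>0$, both~$\tau H(\nu/N)\pi_\nu$ and~$\tau(1-H(\nu/N))\pi_\nu$ are products of weights. For each~$\nu$ in turn, apply the first operation in~\eqref{eq:ops} with the former product, and the second operation with the latter. The composition of all these affine maps is
\[
c\longmapsto c+\tau(P-c)+\tau^2(P_0+P_1c),
\]
where~$P_0,P_1$ are polynomials in~$(\tau,q)$. Repeating this cycle~$l$ times, starting from~$1/2$, we obtain the output
\[
c_\tau+(1-\tau+\tau^2P_1)^l\Bigl(\frac12-c_\tau\Bigr),\qquad\text{where }c_\tau=\frac{P+\tau P_0}{1-\tau P_1} .
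\]
For small~$\tau$, the base of the power lies in~$(0,1-\tau/2)$, so these outputs converge to~$c_\tau$ in~$C^1$ as~$l\to\infty$. Finally,~$c_\tau\to P$ in~$C^1$ as~$\tau\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
It suffices to show that~$\Real$ contains every smooth field~$F$ on~$\R^n$. For small~$\kappa>0$, the functions
\begin{equation}\label{eq:target}
\frac{\xi_i(y)-g_-+\kappa\varrho\,e^{\phi_y(s_0)}F_i(y)}{g_+-g_-},\qquad1\le i\le n,
\end{equation}
take values in~$(0,1)$ near~$\overline{\B_5}$. Since~$q$ is a diffeomorphism, on~$\overline{\B_5}$ they have the form~$H_i\circ q$, with~$H_i$ as in Lemma~\ref{lem:ladder}. Choose planar ladders whose outputs~$c_i$ approximate them in~$C^1$.

Place the~$n$ ladders side by side, in lens-shaped discs that share only~$\bot$ and~$\top$. Join the last vertex of the~$i^{\mathrm{th}}$ ladder to a new vertex~$\mathsf w_i$ in the adjacent gap. The resulting graph is planar. Enumerate its unmarked vertices as~$v_1,\dots,v_L$, with parents before children.

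Let~$\eta>0$. To the two edges between~$v_j$ and its parents, assign conductances~$\eta^j\kappa_j'$ and~$\eta^j\kappa_j''$ such that~$\kappa_j'/(\kappa_j'+\kappa_j'')=\lambda_j$. By~\eqref{eq:mq}, this is possible with~$\kappa_j',\kappa_j''$ equal to constant multiples of functions among~$e^{-\phi_y(s_0)},\dots,e^{-\phi_y(s_n)}$. To the edges at the~$\mathsf w_i$, assign the conductance~$\eta^{L+1}e^{-\phi_y(s_0)}$. We obtain a planar network~$\mathsf K_\eta$.

Write Kirchhoff's law at~$v_j$, for~$\zeta=\xi(y)$, and divide it by~$\eta^j(\kappa_j'+\kappa_j'')$. All the other edges at~$v_j$ carry higher powers of~$\eta$. Thus we get a linear system whose coefficients are smooth in~$(\eta,y)$. At~$\eta=0$, it is the triangular system~\eqref{eq:values}, with~$g_-,g_+$ in place of~$0,1$. Therefore, as~$\eta\to0$,
\[
\eta^{-L-1}F_i^{\mathsf K_\eta}\longrightarrow\varrho^{-1}e^{-\phi_y(s_0)}\bigl(g_-+(g_+-g_-)c_i-\xi_i\bigr)\quad\text{in }C^1(\overline{\B_5}).
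\]
By Lemma~\ref{lem:wires}, the limit field lies in~$\Real$. As~$c_i$ tends to~\eqref{eq:target}, this field tends to~$\kappa F$. Hence~$F\in\Real$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now show that each reduced field is realized by~\eqref{eq:main}, up to a small error.

\begin{proposition}\label{prop:slow}
Let~$a\in C^\infty(\ovom)$ be strictly positive, and assume that
\begin{equation}\label{eq:inout}
F^a(y)\cdot y<0\quad\text{if }|y|=1,\qquad F^a(y)\cdot y>0\quad\text{if }2\le|y|\le4 .
\end{equation}
For every small~$\eps>0$, there are~$V\in C^\infty(\ovom)$ with trace~$V_b$, a~$C^1$ embedding~$\Theta$, and a~$C^1$ field~$\widetilde F=F_\eps$ that satisfy Statements~\eqref{st:inv} and~\eqref{st:attr} of Theorem~\ref{thm:main}. Moreover,~$F_\eps\to F^a$ in~$C^1(\overline\B)$ as~$\eps\to0$.
\end{proposition}

The proof has four parts, one for each of the next subsections:
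\begin{enumerate}[1.]
\item The potential: we define~$V$ and a norm in which the flow is uniformly well-behaved.
\item Approximate steady states: we construct an $n$-parameter family of them.
\item Transversal decay: perturbations that do not change the charges decay at a rate independent of~$\eps$.
\item The invariant manifold: we apply Lemma~\ref{lem:graph}.
\end{enumerate}

\subsection{The potential}
Choose smooth functions~$\theta,\vartheta\colon\ovom\to[0,1]$, depending on~$\eps$, as follows. The function~$\theta$ is compactly supported in~$D$, is radial and nonincreasing in each well, and equals~$1$ at the points of~$D$ whose distance from~$\partial D$ is at least~$\eps^p$. The function~$\vartheta$ is a nonincreasing function of the distance from~$\partial\Omega$; it equals~$1$ on~$\partial\Omega$ and vanishes at distance at least~$\eps^p$. Extend~$V_b$ smoothly to~$\ovom$, and set
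\begin{equation}\label{eq:sigma}
\sigma=\beta\theta+(1-\vartheta)\eps a+\vartheta e^{-V_b},\qquad V=-\log\sigma .
\end{equation}
Then~$V$ is smooth and has trace~$V_b$. Outside a set~$\Lambda_\eps$ of measure~$O(\eps^p)$, we have~$\sigma=\beta\one_D+\eps a$. Hence
\begin{equation}\label{eq:sigmabounds}
\const^{-1}(\eps+\theta+\vartheta)\le\sigma\le\const(\eps+\theta+\vartheta),\qquad\norm{\sigma-\beta\one_D}_{L^p}\le\const\eps .
\end{equation}

We use the unknown~$f=\rho/\sigma$ and the weighted norm
\[
\norm f=\Bigl(\int|f|^p\sigma\Bigr)^{1/p} .
\]
Since~$p\ge3$,
\begin{equation}\label{eq:unweighted}
\norm f_{L^p}\le\const\eps^{-1/3}\norm f .
\end{equation}
Problem~\eqref{eq:main} becomes
\begin{equation}\label{eq:f}
\sigma\partial_tf=\dive\bigl(\sigma(\nabla f+\Nl(f,f))\bigr),\qquad f|_{\partial\Omega}=g,
\end{equation}
where~$\Nl(f,f')=f\nabla\Gr[\sigma f']$. By~\eqref{eq:green}, we have~$\norm{\Nl(f,f')}\le\const\norm f\norm{f'}$. We denote the semiflow of~\eqref{eq:f} by~$S^t$.

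The following estimate holds for every weight. If
\[
\sigma\partial_tv=\dive\bigl(\sigma(\nabla v+\boldsymbol k)\bigr)+\sigma k_0,\qquad v|_{\partial\Omega}=0,
\]
then testing with~$|v|^{p-2}v$, and using the inequalities of Young and H\"older, gives
\begin{equation}\label{eq:energy}
\frac12\ddt\norm v^2\le\frac{p-1}4\norm{\boldsymbol k}^2+\norm{k_0}\norm v .
\end{equation}

\subsection{Approximate steady states}
Let~$U_y$ be as in~\eqref{eq:Fa2}, and set
\[
\Gamma_y=e^{-\phi_y}U_y .
\]
By Schauder theory,~$y\mapsto U_y$ is smooth with values in~$C^{2,1/2}(\overline{\Omega^*})$. By the maximum principle,~$0<U_y\le\max g$. We have~$\Gamma_y=g$ on~$\partial\Omega$, and~\eqref{eq:PB} says that~$\phi_y=\Gr[\beta\one_D\Gamma_y]$. Thus, by~\eqref{eq:sigmabounds},
\begin{equation}\label{eq:fielderror}
\norm{\nabla\Gr[\sigma\Gamma_y]-\nabla\phi_y}_{L^\infty}\le\const\eps ,
\end{equation}
and the same holds for the derivatives in~$y$.

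\begin{lemma}\label{lem:residual}
In the sense of distributions,
\[
\dive\bigl(\sigma(\nabla\Gamma_y+\Nl(\Gamma_y,\Gamma_y))\bigr)=\dive(\sigma\boldsymbol R_y)+\sigma R^0_y,
\]
where~$\boldsymbol R_y$,~$R_y^0$, and their first two derivatives in~$y$ have norm at most~$\const\eps$.
\end{lemma}

\begin{proof}
Using a fixed linear extension operator, extend the field~$ae^{-\phi_y}\nabla U_y$ from~$\overline{\Omega^*}$ to a field~$\boldsymbol J_y\in C^1(\ovom;\R^d)$. Since~$\nabla\Gamma_y+\Gamma_y\nabla\phi_y=e^{-\phi_y}\nabla U_y$, the identity holds with
\[
\boldsymbol R_y=\Gamma_y\bigl(\nabla\Gr[\sigma\Gamma_y]-\nabla\phi_y\bigr)+\Bigl(e^{-\phi_y}\nabla U_y-\frac\eps\sigma\boldsymbol J_y\Bigr),\qquad R^0_y=\frac\eps\sigma\dive\boldsymbol J_y .
\]
The first term of~$\boldsymbol R_y$ is controlled by~\eqref{eq:fielderror}. The second term and~$R_y^0$ vanish on~$\Omega^*\setminus\Lambda_\eps$, are~$O(\eps)$ on~$D\setminus\Lambda_\eps$, and are bounded on~$\Lambda_\eps$. The same is true of their derivatives in~$y$.
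\end{proof}

The normalized charges of the wells are given by the affine map
\[
\Mass_i(f)=\frac1\varrho\Bigl(\int\sigma f\chi_i-m_i^0\Bigr),\qquad1\le i\le n .
\]
For small~$\eps$, we have~$\sigma=\eps a$ near the support of~$\nabla\chi_i$. Therefore, every solution to~\eqref{eq:f} satisfies the exact identity
\begin{equation}\label{eq:slow}
\ddt\Mass(f)=\eps\Flux(f),\qquad\Flux_i(f)=\frac1\varrho\int f\Bigl(\dive(a\nabla\chi_i)-a\nabla\chi_i\cdot\nabla\Gr[\sigma f]\Bigr).
\end{equation}
The map~$\Flux$ is a quadratic polynomial on the \emph{unweighted} space~$L^p(\Omega)$, with coefficients bounded uniformly in~$\eps$. From~\eqref{eq:mq},~\eqref{eq:Fa2},~\eqref{eq:sigmabounds}, and~\eqref{eq:fielderror}, we get
\begin{equation}\label{eq:consistent}
\Mass(\Gamma_y)=y+O(\eps),\qquad\Flux(\Gamma_y)=F^a(y)+O(\eps)\qquad\text{in }C^2(\overline{\B_5}).
\end{equation}
Thus~$y\mapsto\Mass(\Gamma_y)$ has an inverse on~$\overline{\B_4}$, which differs from the identity by~$O(\eps)$ in~$C^2$. We reparametrize~$\Gamma_y,U_y,\phi_y,\boldsymbol R_y,R_y^0$ with this inverse, and keep the notation. All the estimates above remain valid on~$\overline{\B_4}$, and now~$\Mass(\Gamma_y)=y$.

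Let~$Y\subseteq L^p(\Omega)$ be the kernel of the linear part of~$\Mass$, with the norm~$\norm\cdot$. Every~$f$ with~$|\Mass(f)|\le4$ can be written uniquely as
\begin{equation}\label{eq:coords}
f=\Gamma_y+z,\qquad y=\Mass(f),\quad z\in Y .
\end{equation}

\subsection{Transversal decay}
For~$|y|\le4$, let~$L^t_y$ be the solution operator of the linear problem
\begin{equation}\label{eq:frozen}
\sigma\partial_tv=\dive\bigl(\sigma(\nabla v+v\nabla\phi_y+\Nl(\Gamma_y,v))\bigr),\qquad v|_{\partial\Omega}=0 .
\end{equation}

\begin{lemma}\label{lem:decay}
There is~$\beta_0>0$, depending only on~$\Omega$,~$\Psi$, and the wells, with the following property. If~$\beta\le\beta_0$, then for every smooth~$a>0$ there is~$T>0$ such that, for all small~$\eps$,
\[
\norm{L^T_yz}\le\tfrac14\norm z,\qquad z\in Y,\ |y|\le4 .
\]
\end{lemma}

It is essential that~$\beta_0$ does not depend on~$a$, because~$a$ is designed after~$\beta$ has been fixed.

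\begin{proof}
Fix~$T>0$ arbitrarily for now. Let~$z\in Y$ with~$\norm z=1$, and let~$v=L_y^tz$ for~$t\in[0,T]$. By~\eqref{eq:energy} and Gr\"onwall's lemma,~$\norm v\le\const_T$. Set
\[
u=e^{\phi_y}v,\qquad W=|u|^{p/2}\sgn u,\qquad E=\int\sigma e^{-\phi_y}W^2 .
\]

\emph{Step 1 (small terms).} We have~$0\le\sigma-\beta\theta\le\sigma$ and~$\int(\sigma-\beta\theta)=O(\eps)$. By H\"older's inequality,
\begin{equation}\label{eq:small}
\int(\sigma-\beta\theta)|v|^r=o(1)\qquad\text{for each }r\in[1,p).
\end{equation}
Testing~\eqref{eq:frozen} with~$\chi_i$, as for~\eqref{eq:slow}, we find~$|\ddt\int\sigma v\chi_i|\le\const\eps\norm v_{L^p}=o(1)$. Since~$z\in Y$, it follows from~\eqref{eq:small} that
\begin{equation}\label{eq:mean}
\int_{D_i}\theta e^{-\phi_y}u=o(1).
\end{equation}

\emph{Step 2 (Poincar\'e inequalities).} On~$D_i$, the function~$\theta$ is an average of indicator functions of concentric balls. All of them contain the concentric ball of half the radius; let~$\overline W$ be the mean of~$W$ on the latter. Averaging the Poincar\'e inequalities of these balls, we get
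\[
\int_{D_i}\theta|W-\overline W|^2\le\const_0\int\theta|\nabla W|^2 .
\]
Let~$\bar u=|\overline W|^{2/p}\sgn\overline W$. Then~$|u-\bar u|\le2|W-\overline W|^{2/p}$, and~\eqref{eq:mean} implies
\[
|\bar u|\le\const_0\int_{D_i}\theta|u-\bar u|+o(1)\le\const_0\Bigl(\int\theta|\nabla W|^2\Bigr)^{1/p}+o(1).
\]
Consequently,
\begin{equation}\label{eq:poinc1}
\int\theta W^2\le\const_0\int\theta|\nabla W|^2+o(1)\le\frac{\const_0}\beta\int\sigma|\nabla W|^2+o(1).
\end{equation}
Since~$W$ vanishes on~$\partial\Omega$, we also have~$\int W^2\le\const_0\int|\nabla W|^2$. Likewise,~$\int\vartheta W^2\le\const_0\int\vartheta|\nabla W|^2$, because~$\vartheta$ is an average of indicator functions of collars of~$\partial\Omega$. Together with~\eqref{eq:sigmabounds}, these inequalities give
\begin{equation}\label{eq:poinc2}
E\le\const\int\sigma|\nabla W|^2+o(1).
\end{equation}

\emph{Step 3 (decay).} In terms of~$u$, Equation~\eqref{eq:frozen} reads
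\[
\sigma e^{-\phi_y}\partial_tu=\dive\bigl(\sigma e^{-\phi_y}(\nabla u+U_y\nabla\Gr[\sigma v])\bigr).
\]
Recall that~$0\le\phi_y\le1$ and~$0<U_y\le\max g$. Testing with~$|u|^{p-2}u$ gives
\[
\ddt E\le-\frac1{\const_0}\int\sigma|\nabla W|^2+\const_0\norm{\nabla\Gr[\sigma v]}_{L^\infty}^2\int\sigma|u|^{p-2} .
\]
Let~$X=(\int\theta W^2)^{1/p}\le\const_T$. By~\eqref{eq:green}, and by~\eqref{eq:small} with~$r=p_0$ and~$r=p-2$,
\[
\norm{\nabla\Gr[\sigma v]}_{L^\infty}\le\const_0\beta X+o(1),\qquad\int\sigma|u|^{p-2}\le\const_0\beta X^{p-2}+o(1).
\]
Hence, by~\eqref{eq:poinc1}, the last term in the differential inequality is at most
\[
\const_0\beta^3X^p+o(1)\le\const_0\beta^2\int\sigma|\nabla W|^2+o(1).
\]
It is absorbed by half of the dissipation if~$\beta\le\beta_0$, where~$\beta_0$ depends only on the constants~$\const_0$. Then~\eqref{eq:poinc2} yields~$\ddt E\le-E/\const+o(1)$, with~$\const$ independent of~$T$. We conclude that~$\norm{v(T)}^p\le\const e^{-T/\const}+o(1)$, and it suffices to take~$T$ large and then~$\eps$ small.
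\end{proof}

\subsection{The invariant manifold}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Fix~$T$ as in Lemma~\ref{lem:decay}, and set~$r=\eps^{2/3}$.

\emph{Step 1 (the flow up to time~$T$).} For~$|y|\le7/2$ and~$z\in Y_r$, let~$v=S^t(\Gamma_y+z)-\Gamma_y$. By Lemma~\ref{lem:residual},
\[
\sigma\partial_tv=\dive\bigl(\sigma(\nabla v+\Nl(v,\Gamma_y)+\Nl(\Gamma_y,v)+\Nl(v,v)+\boldsymbol R_y)\bigr)+\sigma R_y^0,
\]
with zero boundary values and~$v(0)=z$. By~\eqref{eq:energy},
\[
\ddt\norm v^2\le\const\bigl(\norm v^2+\norm v^4+\eps^2\bigr).
\]
Thus, for small~$\eps$, the solution exists on~$[0,T]$, and
\begin{equation}\label{eq:v}
\norm v\le\const_T(\norm z+\eps).
\end{equation}
Next, we differentiate the equation and apply~\eqref{eq:energy} and Gr\"onwall's lemma to the derivatives. The function~$D_yv$ starts from zero, and its source terms are~$\Nl(v,D_y\Gamma_y)$,~$\Nl(D_y\Gamma_y,v)$,~$D_y\boldsymbol R_y$, and~$D_yR^0_y$, all of norm~$O(r)$. By~\eqref{eq:fielderror} and~\eqref{eq:v}, the equation for~$D_zv$ is~\eqref{eq:frozen} with an additional linear term of norm~$O(r)$ under the divergence. Therefore, on~$[0,T]$,
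\begin{equation}\label{eq:Dv}
\norm{D_yv}\le\const_Tr,\qquad\norm{D_zv}\le\const_T,\qquad\norm{D_zv-L^t_y|_Y}\le\const_Tr .
\end{equation}
In the same way, the second derivatives of~$v$ are bounded.

\emph{Step 2 (the time-$T$ map).} In the coordinates~\eqref{eq:coords}, the map~$S^T$ takes the form~$(y,z)\mapsto(y+A,B)$. By~\eqref{eq:slow},
\[
A=\eps\int_0^T\Flux\bigl(\Gamma_y+v(t)\bigr)\dif t,\qquad B=v(T)+\Gamma_y-\Gamma_{y+A} .
\]
By~\eqref{eq:unweighted}, in the unweighted norm,~$v$ and~$D_yv$ are~$O(\eps^{1/3})$, and~$D_zv$ is~$O(\eps^{-1/3})$. Together with~\eqref{eq:consistent}, this gives
\begin{equation}\label{eq:A}
A=\eps T\bigl(F^a(y)+o(1)\bigr),\qquad\norm{D_yA}\le\const_T\eps,\qquad\norm{D_zA}\le\const_Tr .
\end{equation}
From~\eqref{eq:v},~\eqref{eq:Dv},~\eqref{eq:A}, and Lemma~\ref{lem:decay}, we then obtain
\[
\norm{B(y,0)}\le\const_T\eps,\qquad\norm{D_yB}\le\const_Tr,\qquad\norm{D_zB}\le\tfrac14+\const_Tr\le\tfrac12 .
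\]
In particular,~$\norm B\le r/2+\const_T\eps\le r$.

Let~$\Pi\colon\R^n\to\overline{\B_{7/2}}$ be a fixed smooth map with bounded derivatives such that~$\Pi(y)=y$ for~$|y|\le3$, while~$\Pi(y)$ is a positive multiple of~$y$ of length at least~$3$ for~$|y|\ge3$. Define
\[
\mathcal P(y,z)=\bigl(y+A(\Pi(y),z),\,B(\Pi(y),z)\bigr),\qquad(y,z)\in\R^n\times Y_r .
\]
This map represents~$S^T$ where~$|y|\le3$, and it satisfies the assumptions of Lemma~\ref{lem:graph} with~$\ell=\const_Tr$. We obtain a~$C^1$ map~$h$ with~$\norm h\le\const_T\eps$ and~$\norm{Dh}\le\const_Tr$. For~$y\in\overline\B$, set
\[
\Theta(y)=\sigma\bigl(\Gamma_y+h(y)\bigr),\qquad F_\eps(y)=\Flux\bigl(\Gamma_y+h(y)\bigr).
\]
The map~$\Theta$ is an embedding, because~$\rho\mapsto\Mass(\rho/\sigma)$ is a left inverse. By~\eqref{eq:unweighted}, the map~$h$ is~$O(\eps^{1/3})$ in~$C^1(\overline\B;L^p)$. Hence~\eqref{eq:consistent} shows that~$F_\eps\to F^a$ in~$C^1(\overline\B)$. In particular,~$F_\eps$ points inward on~$\partial\B$ for small~$\eps$.

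\emph{Step 3 (invariance).} Let~$f_0=\Gamma_{y_0}+h(y_0)$ with~$|y_0|\le1$, and let~$(y_{-k},h(y_{-k}))$ be its backward orbit under~$\mathcal P$. By~\eqref{eq:inout} and~\eqref{eq:A}, the map~$\mathcal P$ increases~$|y|$ whenever~$|y|\ge2$. Hence~$|y_{-k}|<2$ for all~$k$, and the corresponding functions satisfy~$S^Tf_{-k-1}=f_{-k}$. They form a solution that is bounded on~$(-\infty,0]$. By Proposition~\ref{prop:semiflow}, the density~$\Theta(y_0)$ is smooth and strictly positive.

Let~$t\in[0,T]$. By~\eqref{eq:v} and~\eqref{eq:slow}, the coordinates of~$S^tf_{-k}$ are~$y=y_{-k}+O(\eps)$ and~$z=O(\eps)$. They lie in~$\B_3\times Y_r$ for small~$\eps$. Thus~$(S^tf_{-k})_k$ is an infinite backward orbit of~$\mathcal P$, and~$S^tf_0$ lies on the graph of~$h$ by Lemma~\ref{lem:graph}. By~\eqref{eq:slow}, its first coordinate solves~$\dot y=\eps\Flux(\Gamma_y+h(y))$, and so it stays in~$\overline\B$. Iterating, and using uniqueness for this ordinary differential equation, we obtain Statement~\eqref{st:inv}.

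\emph{Step 4 (attraction).} Let
\[
\mathcal U=\Bigl\{\sigma(\Gamma_y+z)\ :\ |y|<1,\ z\in Y,\ \norm{z-h(y)}<\frac r2(1-|y|)\Bigr\}.
\]
This is an open neighborhood of~$\Theta(\B)$. For an initial datum in~$\mathcal U$, let~$y^*$ be given by Lemma~\ref{lem:graph}. The estimate there, for~$k=0$, shows that~$|y^*|<1$. The orbit of~$(y^*,h(y^*))$ stays over~$\overline\B$ by Step~3, so the orbit of~$(y,z)$ stays over~$\B_3$. Hence both are orbits of~$S^T$. By Step~1, the exponential estimate extends from the times~$kT$ to all times. Finally,~$z-h(y)$ is a Lipschitz function of the initial datum that vanishes on~$\Theta(\B)$, and~$\norm\cdot$ is equivalent to the~$L^p$ norm for fixed~$\eps$. Statement~\eqref{st:attr} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend~$F$ to a~$C^1$ field on~$\overline{\B_5}$ with~$F(y)=y$ for~$|y|\ge2$. By Proposition~\ref{prop:dense}, there is a smooth~$a>0$ such that~$\norm{F^a-F}_{C^1}<\delta/2$ and~\eqref{eq:inout} holds. Apply Proposition~\ref{prop:slow} with~$\eps$ small.
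\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chaos}]
Choose~$F$ with~$k$ hyperbolic sinks, with a hyperbolic attracting cycle, or with a rescaled copy of the given hyperbolic attractor. An Anosov flow on a closed manifold is of the last type, if we embed the manifold in~$\R^n$ and add a strong contraction in the normal directions. In each case, we modify~$F$ away from these sets so that it points inward on~$\partial\B$. Hyperbolic attractors persist, up to orbit equivalence, under perturbations that are small in~$C^1$; see~\cite[Chapter~18]{KatokHasselblatt}. Hence~$\widetilde F$ has the same features for small~$\delta$. Their images under~$\Theta$ are invariant by Statement~\eqref{st:inv}, and asymptotically stable in~$L^p(\Omega)$ by Statement~\eqref{st:attr}. The last assertion holds because any functional of~$\rho$ returns to its initial value after one period.
\end{proof}

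\section{Proof of Theorem~\ref{thm:relax}}\label{sec:relax}

A steady state exists in every dimension. Indeed, given a continuous~$\rho$ with~$0\le\rho\le e^{-V}\max g$, solve~$\dive(e^{-V-\Gr\rho}\nabla u)=0$ with~$u|_{\partial\Omega}=g$. The function~$ue^{-V-\Gr\rho}$ obeys the same bounds as~$\rho$, and depends continuously and compactly on it. Schauder's theorem gives a fixed point~$\rho_\infty$, which is smooth and strictly positive. In both parts of the theorem, uniqueness follows from convergence.

\subsection{Dimension one}
We may assume that~$\Omega=(0,L)$. Let~$\mu_t$ and~$\mu_t^\infty$ be lifts of~$\rho_t$ and~$\rho_\infty$ as in~\eqref{eq:lift}. Consider the difference of their distribution functions, and its mean:
\[
\psi(t,x)=(\mu_t-\mu^\infty_t)(\{0\})+\int_0^x(\rho_t-\rho_\infty),\qquad\overline\psi(t)=\frac1L\int_0^L\psi(t,x)\dif x .
\]
The functions~$\overline\psi-\psi$ and~$\partial_x\Gr(\rho_t-\rho_\infty)$ have the same derivative and mean zero, so they coincide. Thanks to the mass recorded at~$0$, the derivative~$\partial_t\psi$ is minus the difference of the two fluxes, with no constant of integration. Therefore, for~$t>0$,
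\[
\partial_t\psi=\partial_x^2\psi+\partial_x(V+\Gr\rho)\,\partial_x\psi+\rho_\infty\bigl(\overline\psi-\psi\bigr),\qquad\partial_x\psi|_{\partial\Omega}=0 .
\]
At any maximum point of~$\psi(t,\cdot)$, including the endpoints, we have~$\partial_x\psi=0$ and~$\partial_x^2\psi\le0$. The analogous statement holds at minimum points. Thus, for almost every~$t>0$,
\[
\ddt\max\psi\le-\lambda\bigl(\max\psi-\overline\psi\bigr),\qquad\ddt\min\psi\ge\lambda\bigl(\overline\psi-\min\psi\bigr).
\]
Subtracting, we get~$\ddt\osc\psi\le-\lambda\osc\psi$, which gives~\eqref{eq:osc}. Exponential convergence in~$C^k$ follows by interpolation with the bounds of Proposition~\ref{prop:semiflow}.

\subsection{Data in equilibrium}
The total mass of~$\mu_t$ is conserved. Hence, if~$\Psi$ is constant,~$\Ent(\mu_t)$ differs by a constant from
\[
\mathcal E(\rho_t)=\int\Bigl(\rho_t\log\rho_t+(V-1-\Psi)\rho_t+\frac12\rho_t\,\Gr\rho_t\Bigr).
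\]
By~\eqref{eq:edi}, we have~$\ddt\mathcal E(\rho_t)=-\int\rho|\nabla w|^2$. By Proposition~\ref{prop:semiflow}, the orbit for~$t\ge1$ is precompact in every~$C^k(\ovom)$. Its limit points lie on bounded entire solutions, which are positive, and along which~$\mathcal E$ is constant. Thus they satisfy~$w\equiv\Psi$. This is the Euler--Lagrange equation of the strictly convex functional~$\mathcal E$, so there is only one possible limit point.\qed

\appendix

\section{Proof of Lemma~\ref{lem:graph}}\label{sec:app}

We use the classical graph transform. Let~$\mathcal L$ be the set of maps~$h\colon\R^n\to Y_r$ with~$\Lip h\le4\ell$, which is complete for the uniform distance. For~$h\in\mathcal L$, the map~$\varphi_h(y)=y+A(y,h(y))$ is a bijection of~$\R^n$, and~$\Lip\varphi_h^{-1}\le(1-2\ell)^{-1}$. Thus~$\mathcal P$ maps the graph of~$h$ bijectively onto the graph of a map~$\mathcal Th$, with~$\Lip\mathcal Th\le3\ell/(1-2\ell)\le4\ell$. If~$(y',z')=\mathcal P(y,z)$, then
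\begin{equation}\label{eq:vertical}
\norm{z'-\mathcal Th(y')}\le\bigl(\tfrac12+4\ell^2\bigr)\norm{z-h(y)}\le\tfrac35\norm{z-h(y)} .
\end{equation}
Hence~$\mathcal T$ is a contraction of~$\mathcal L$. Let~$h$ be its fixed point, and write~$\varphi=\varphi_h$. Property~(1) holds by construction, and~(2) follows by iterating~\eqref{eq:vertical}. The bound on~$\sup\norm h$ follows from~$h(\varphi(y))=B(y,h(y))$.

For the regularity, let~$h_k=\mathcal T^k0$. Then
\[
Dh_{k+1}\circ\varphi_{h_k}=(D_yB+D_zB\,Dh_k)(I+D_yA+D_zA\,Dh_k)^{-1},
\]
which gives~$\Lip Dh_{k+1}\le\frac35\Lip Dh_k+C$, where~$C$ depends on the second derivatives of~$A$ and~$B$. So the~$h_k$ have equi-Lipschitz derivatives. Since they converge uniformly, they converge in~$C^1$.

Finally, let~$(y_k,z_k)=\mathcal P^k(y,z)$ and~$d_k=(3/5)^k\norm{z-h(y)}$. By~\eqref{eq:vertical}, we have~$\norm{z_k-h(y_k)}\le d_k$, and thus~$|y_{k+1}-\varphi(y_k)|\le\ell d_k$. It follows that~$\varphi^{-k}(y_k)$ converges to some~$y^*$, and that
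\[
|y_k-\varphi^k(y^*)|\le\sum_{j\ge k}(1-2\ell)^{k-j-1}\ell d_j\le3\ell d_k .
\]
This proves~(3).\qed

\end{document}
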